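\documentclass[oneside,intlimits]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\de}{\,\frac{d\epsilon}{\epsilon}}

\begin{document}

\title[Curvature-direction measures: a short proof]{A short proof of the existence of curvature-direction measures of self-similar sets}
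\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohl and Z\"ahle proved that the rescaled curvature-direction measures of the parallel sets of a self-similar set $F$ converge in logarithmic average to the product of Hausdorff measure on $F$ and an explicit fibre measure on the sphere. We give a short proof of this theorem, under the same hypotheses and with the same formula for the limit. Away from the boundary of the open set, the integrated curvature measures satisfy an exact recursion. This recursion forces every weak limit point to be self-similar, and one telescoping integral identifies it. The argument needs neither ergodic theory nor the renewal theorem.
\end{abstract}

\maketitle

\section{Introduction}

The curvature of a self-similar set $F\subset\Rd$ of dimension $D$ can be measured through its parallel sets $F(\ep)$, by rescaling their curvature measures and letting $\ep$ tend to zero. Such limits were obtained by Gatzouras \cite{Gat00} (Minkowski content), Winter \cite{Win08} (polyconvex parallel sets), Z\"ahle \cite{Zah11} (total curvatures, singular parallel sets) and Winter and Z\"ahle \cite{WZ13} (the corresponding measures), all on the basis of the renewal theorem. Rataj and Z\"ahle \cite{RZ12} weakened the hypotheses by using Birkhoff's ergodic theorem instead. Bohl and Z\"ahle \cite{BZ13} then included the normal directions. Their main theorem states that, under a uniform integrability condition, the measures
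\[
\ep^{D-k}C_k(F(\ep),\cdot)\quad\text{on }\Rd\times\Sph
\]
converge weakly in the average to the product of $\Hm^D$ on $F$ and a \emph{fibre measure}, which is given by an integral formula. The later extensions \cite{Boh12} (self-conformal sets) and \cite{RWZ23} (homogeneous random fractals) also rely on ergodic or renewal theory.

The proof in \cite{BZ13} passes through a pointwise theorem. Birkhoff's theorem is applied to an extension of the shift by a compact group of orthogonal maps. This uses the ergodicity of the extension and the integrability of the logarithmic distance to the boundary of the open set. It gives local limits at almost all points and for almost all rotations. The rotation is then removed, the test functions are moved from $F(\ep)$ to $F$, and the local limits are integrated.

In this note we prove the theorem directly (Theorem \ref{thm:main}). We discard a boundary layer, which is negligible by uniform integrability. What remains of $\int_\delta^{\ep_0}\ep^{D-k}C_k^{\pm}(F(\ep),\cdot)\,d\ep/\ep$ is a measure $\lambda_\delta$ satisfying
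\[
\lambda_\delta=\gamma_\delta+\sum_j r_j^D\,\lambda_{\delta/r_j}\circ\hS_j^{-1},
\]
where the $\hS_j$ are the generating similarities, acting on points and normals, and the measures $\gamma_\delta$ stay bounded. We do not solve this recursion but pass to the limit in it. Every limit point of $\lambda_\delta/|\ln\delta|$ is then a self-similar measure on $\Rd\times\Sph$, and hence the product of Hausdorff measure with a measure on the sphere that is invariant under the group. Such a measure is determined by its values on invariant functions, and for these the recursion telescopes (Proposition \ref{prop:recursion}).

Several ingredients are borrowed. The neighborhood nets, their scaling property and the Fubini identity of Section \ref{sec:nets} come from \cite{RZ12,BZ13}. They are needed to state the formula for the limit, and we reprove what we use. Weak limit points were already considered in \cite{Win08,WZ13}, where they are identified on cylinder sets by means of quantitative boundary estimates. Exact scalar renewal equations inside the open set appear in \cite{Win15}. The proof of Proposition \ref{prop:recursion} combines three classical devices: the computation behind the elementary renewal theorem, the maximum principle familiar from the Choquet--Deny equation \cite{CD60}, and Hutchinson's contraction argument \cite{Hut81}. Our contribution is the observation that these suffice when they are applied to the recursion for the measures themselves.

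The pointwise theorem of \cite{BZ13} plays no part in our proof. For completeness we derive it in Section \ref{sec:local}, where we keep the original approach through Birkhoff's theorem. We close with the Sierpinski gasket as an example.

\section{Basic notions}

\subsection{Self-similar sets and their measures}

Let $S_1,\dots,S_N$, $N\ge2$, be contracting similarities of $\Rd$ with ratios $r_j$, orthogonal components $\varphi_j$ and attractor $F$. For a finite word $w$ over $\{1,\dots,N\}$ we write $S_w$, $\varphi_w$ and $r_w$ for the corresponding compositions and products. Balls $B(x,r)$ are closed. We write $m(h):=\int h\,dm$ and $(f\otimes g)(z,n):=f(z)g(n)$.

We assume the \emph{strong open set condition} for a compact set $J=\overline{\Int J}$:
\[
S_jJ\subset J,\qquad S_j(\Int J)\cap S_l(\Int J)=\emptyset\quad(j\ne l),\qquad F\cap\Int J\neq\emptyset .
\]
Then $F\subset J$, and $S_lJ$ does not meet $S_j(\Int J)$ for $l\ne j$. Hence
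\begin{equation}\label{eq:sep}
F\cap S_j(\Int J)=S_j(F\cap\Int J).
\end{equation}
The following facts are standard \cite{Hut81}. The dimension $D$ of $F$ satisfies $\sum_jr_j^D=1$, and $0<\Hm^D(F)<\infty$. The normalized restriction $\mu_F$ of $\Hm^D$ to $F$ satisfies
\begin{equation}\label{eq:mu}
\mu_F=\sum_{j}r_j^D\,\mu_F\circ S_j^{-1}.
\end{equation}
There is a constant $0<c_F\le1$ such that
\begin{equation}\label{eq:ahlfors}
\Hm^D(F\cap B(x,r))\ge c_F\,r^D,\qquad x\in F,\ r\le\diam F .
\end{equation}

Put $\eta:=\sum_jr_j^D|\ln r_j|$. Let $G$ be the closed subgroup of $O(d)$ generated by the $\varphi_j$, and $\Hm_G$ its Haar probability measure. The products $\varphi_w$ are dense in $G$, because each $\varphi_j^{-1}$ is a limit of positive powers of $\varphi_j$.

The next lemma is known (see \cite{RZ12}). Its second part serves only to define the net \eqref{eq:net}.

\begin{lem}\label{lem:null}
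The boundary $\partial J$ and all spheres are $\mu_F$-null sets.
\end{lem}

\begin{proof}
Choose $w$ with $S_wF\subset\Int J$. The set $E=F\setminus\Int J$ is covered by the sets $S_vE$ with $|v|=|w|$ and $v\ne w$. So $\Hm^D(E)\le(1-r_w^D)\Hm^D(E)$, and $E$ is null.

Suppose that $V$ is a sphere of least dimension with $\mu_F(V)>0$. Since $\mu_F$ has no atoms, distinct spheres of this dimension meet in null sets. By \eqref{eq:mu} there are words $w$ of every length with $\mu_F(S_w^{-1}V)\ge\mu_F(V)$. These spheres have unbounded radii, so infinitely many of them are distinct. This contradicts $\mu_F(F)=1$.
\end{proof}

\subsection{Curvature-direction measures of parallel sets}

For a compact set $K$ let $K(r):=\{z:d(z,K)\le r\}$. Call $r>0$ \emph{regular} for $K$ if the closure of the complement of $K(r)$ has positive reach and its unit normal bundle contains no pair $(z,n),(z,-n)$. For regular $r$ the curvature-direction measures $C_k(K(r),\cdot)$, $0\le k\le d-1$, are defined; see \cite{RZ05,RZ19}.

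The two highest orders need no regularity. The measure $C_d(K(r),\cdot)$ is Lebesgue measure $\mathcal L^d$ on $K(r)$ times the uniform distribution on $\Sph$. The measure $C_{d-1}(K(r),\cdot)$ is the image of $\frac12\Hm^{d-1}$ on $\partial K(r)$ under $z\mapsto(z,n(z))$, where $n(z)$ is the outer unit normal. By Rademacher's theorem and the coarea formula for $d(\cdot,K)$, this makes sense for almost all $r$.

We use only the following standard properties, valid whenever the measures are defined.
\begin{enumerate}
\item[(C1)] $C_k(K(r),\cdot)$ is a finite signed Borel measure concentrated on $K(r)\times\Sph$, and it depends measurably on $r$.
\item[(C2)] For a similarity $S$ with ratio $s$ and orthogonal component $\varphi$, put $\hS(z,n):=(Sz,\varphi n)$. Then $C_k(S(K(r)),\hS E)=s^kC_k(K(r),E)$ for Borel sets $E$.
\item[(C3)] If two parallel sets coincide in an open set $O$, then their measures $C_k$ coincide on $O\times\Sph$.
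\end{enumerate}
The positive, negative and total variation measures $C_k^+$, $C_k^-$ and $C_k^{\var}$ inherit these properties.

\section{Curvature-direction measures of self-similar sets}

\subsection{Neighborhood nets}\label{sec:nets}

Fix $k\in\{0,\dots,d\}$. The following is assumed from now on.

\begin{assumption}\label{ass}
(Regularity) If $k\le d-2$, then Lebesgue almost all $\ep>0$ are regular for $F$.
\end{assumption}

Given $a>1$ and $\ep_0>0$, let $b:=\max(2a,\ep_0^{-1}\diam J)$. For $x\in F$ put
\[
\tau(x):=\frac{d(x,J^c)}{b},\qquad \tau_1(x):=\max_j\frac{d(x,(S_jJ)^c)}{b}.
\]
If $x\in S_jF$, then only the index $j$ can contribute to the maximum. Thus
\begin{equation}\label{eq:tau}
\tau_1\le\tau\le\ep_0,\qquad \tau_1(S_jx)=r_j\tau(x)\quad(x\in F).
\end{equation}
By Lemma \ref{lem:null}, $\tau>0$ almost everywhere on $F$. If $\ep<\tau(x)$, then $B(x,2a\ep)\subset\Int J$, and \eqref{eq:sep} gives
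\begin{equation}\label{eq:local}
\begin{aligned}
F&=S_jF&&\text{within }S_jB(x,2a\ep),\\
F(r_j\ep)&=S_j(F(\ep))&&\text{within }S_jB(x,(2a-1)\ep).
\end{aligned}
\end{equation}

\begin{defn}
A \emph{covariant neighborhood net} is a family of sets $A(x,\ep)\subset F(\ep)\cap B(x,a\ep)$, $x\in F$, $0<\ep<\ep_0$, such that $1_{A(x,\ep)}(z)$ is jointly measurable and
\[
A(S_jx,r_j\ep)=S_jA(x,\ep)\qquad\text{whenever }\ep<\tau(x).
\]
\end{defn}

Given such a net and a sign $\pm$, define for Borel functions $h\ge0$ on $\Rd\times\Sph$
\[
c_h(x,\ep):=\ep^{-k}\int_{A(x,\ep)\times\Sph}h\,dC_k^{\pm}(F(\ep),\cdot).
\]
As $2a-1>a$, we obtain from \eqref{eq:local}, (C3) and (C2) the \emph{scaling relation}
\begin{equation}\label{eq:scaling}
c_h(S_jx,r_j\ep)=c_{h\circ\hS_j}(x,\ep)\qquad\text{for }x\in F\text{ and almost all }\ep<\tau(x).
\end{equation}

The main theorem refers to one particular net. Take $a:=2c_F^{-1/D}$ and $\ep_0:=\Hm^D(F)^{1/D}$, and put
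\begin{equation}\label{eq:net}
\begin{aligned}
\rho(z,\ep)&:=\min\{\rho:\Hm^D(F\cap B(z,\rho))=\ep^D\},\\
A(x,\ep)&:=\{z\in F(\ep):|x-z|\le\rho(z,\ep)\}.
\end{aligned}
\end{equation}
The minimum exists because spheres are null sets.

\begin{lem}\label{lem:net}
The sets \eqref{eq:net} form a covariant neighborhood net, and for almost all $\ep<\ep_0$,
\begin{equation}\label{eq:fubini}
\int_Fc_h(x,\ep)\,d\Hm^D(x)=\ep^{D-k}\,C_k^{\pm}(F(\ep),h).
\end{equation}
\end{lem}

\begin{proof}
Measurability holds because $\rho(z,\ep)\le s$ is equivalent to $\Hm^D(F\cap B(z,s))\ge\ep^D$. For $z\in F(\ep)$, the ball $B(z,a\ep)$ contains a ball of radius $c_F^{-1/D}\ep$ centered in $F$. The latter either contains $F$ or has measure at least $\ep^D$ by \eqref{eq:ahlfors}. So $\rho(z,\ep)\le a\ep$, and $A(x,\ep)\subset B(x,a\ep)$.

Let $\ep<\tau(x)$. By \eqref{eq:local}, $S_j$ maps $F(\ep)\cap B(x,a\ep)$ onto $F(r_j\ep)\cap B(S_jx,ar_j\ep)$. Moreover, for $z$ in the former set and $s\le a\ep$,
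\[
\Hm^D(F\cap B(S_jz,r_js))=r_j^D\,\Hm^D(F\cap B(z,s)).
\]
Hence $\rho(S_jz,r_j\ep)=r_j\rho(z,\ep)$, which gives the covariance.

Finally, for $z\in F(\ep)$ the set $\{x\in F:z\in A(x,\ep)\}=F\cap B(z,\rho(z,\ep))$ has measure $\ep^D$. Thus \eqref{eq:fubini} follows from Fubini's theorem.
\end{proof}

\subsection{Main result: convergence of the curvature-direction measures}

\begin{notation}
For Borel sets $R\subset\Sph$ let
\begin{equation}\label{eq:theta}
\Theta_k(R):=\frac1\eta\int_{F\times G}\int_{\tau_1(x)}^{\tau(x)}\ep^{-k}C_k\big(F(\ep),A(x,\ep)\times\phi R\big)\de\,d(\mu_F\otimes\Hm_G)(x,\phi).
\end{equation}
This is the fibre measure denoted by $D_{C_k^{\operatorname{frac}}|F}$ in \cite{BZ13}. Replacing $C_k$ by $C_k^\pm$ or $C_k^{\var}$ defines $\Theta_k^\pm$ and $\Theta_k^{\var}$. We also put
\[
u_\delta(x):=\frac1{|\ln\delta|}\int_\delta^{\ep_0}\ep^{-k}C_k^{\var}\big(F(\ep),B(x,a\ep)\times\Sph\big)\de,\qquad x\in F.
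\]
\end{notation}

For $k\in\{d-1,d\}$ the functions $u_\delta$ are uniformly bounded as $\delta\to0$. Indeed, for every $s>0$,
\begin{equation}\label{eq:top}
\int_s^{2s}\ep^{-k}C_k\big(F(\ep),B(x,a\ep)\times\Sph\big)\de\le s^{-d}\mathcal L^d(B(x,2as))=\mathcal L^d(B(0,2a)).
\end{equation}
This is clear for $k=d$. For $k=d-1$ it follows from the coarea formula for the $1$-Lipschitz function $d(\cdot,F)$.

\begin{thm}\label{thm:main}
(Fractal curvature-direction measure, \cite{BZ13}) Let $F$ satisfy the strong open set condition with respect to $\Int J$, let $k\in\{0,\dots,d\}$, and let $A$ be the net \eqref{eq:net}. If $k\le d-2$, suppose that Assumption \ref{ass} holds and that the functions $u_\delta$, for sufficiently small $\delta$, are uniformly $\Hm^D$-integrable on $F$. Then \eqref{eq:theta} converges absolutely, and in the sense of weak convergence
\[
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^{\ep_0}\ep^{D-k}C_k(F(\ep),\cdot)\de=\Hm^D(F\cap\cdot)\otimes\Theta_k .
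\]
The same holds for $C_k^+$, $C_k^-$ and $C_k^{\var}$, with $\Theta_k^+$, $\Theta_k^-$ and $\Theta_k^{\var}$ in place of $\Theta_k$.
\end{thm}

\begin{proof}
It suffices to treat $C_k^\pm$. By \eqref{eq:top}, the $u_\delta$ are uniformly integrable for every $k$. In particular they are bounded in $L^1$. For $\delta>0$ define three measures on $F(\ep_0)\times\Sph$ by integrating
\[
c_h(x,\ep)\de\,d\Hm^D(x)
\]
over the pairs $(x,\ep)\in F\times(\delta,\infty)$ in the following ranges:
\[
\lambda_\delta(h):\ \ep<\tau(x),\qquad
\gamma_\delta(h):\ \tau_1(x)\le\ep<\tau(x),\qquad
\beta_\delta(h):\ \tau(x)\le\ep<\ep_0 .
\]
By \eqref{eq:fubini},
\[
\int_\delta^{\ep_0}\ep^{D-k}C_k^\pm(F(\ep),\cdot)\de=\lambda_\delta+\beta_\delta .
\]
The mass of this measure is at most $|\ln\delta|\int_Fu_\delta\,d\Hm^D=O(|\ln\delta|)$.

The boundary part $\beta_\delta$ is negligible. We have
\[
\frac{\beta_\delta(1)}{|\ln\delta|}=\int_F\bigg(\frac1{|\ln\delta|}\int_{\max(\delta,\tau(x))}^{\ep_0}c_1(x,\ep)\de\bigg)d\Hm^D(x).
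\]
For almost all $x$ we have $\tau(x)>0$ and $u_{1/m}(x)<\infty$ for all large integers $m$. For such $x$ the inner integral is finite and eventually independent of $\delta$. So the expression in brackets tends to zero almost everywhere. It is at most $u_\delta(x)$, and Vitali's convergence theorem gives $\beta_\delta(1)=o(|\ln\delta|)$.

The interior part $\lambda_\delta$ satisfies a recursion. Consider the range $\delta<\ep<\tau_1(x)$, which is the part of $\lambda_\delta$ not counted in $\gamma_\delta$. Apply \eqref{eq:mu}, substitute $r_j\ep$ for $\ep$, and use \eqref{eq:tau}. The integral over this range becomes
\[
\sum_jr_j^D\int_F\ \int_{\{\delta/r_j<\ep<\tau(x)\}}c_h(S_jx,r_j\ep)\de\,d\Hm^D(x).
\]
By \eqref{eq:scaling} we conclude that
\begin{equation}\label{eq:rec}
\lambda_\delta(h)=\gamma_\delta(h)+\sum_jr_j^D\,\lambda_{\delta/r_j}(h\circ\hS_j).
\end{equation}

Proposition \ref{prop:recursion} below now applies with $K=F(\ep_0)$. Its measure $\sigma$ equals $\Hm^D(F)\,\Theta_k^\pm$ by \eqref{eq:theta}. Since $\lambda_\delta(1)=O(|\ln\delta|)$, this measure is finite, and $\lambda_\delta/|\ln\delta|$ converges weakly to $\mu_F\otimes\sigma=\Hm^D(F\cap\cdot)\otimes\Theta_k^\pm$.
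\end{proof}

\begin{rem}
The proof also shows what is needed for the formula to hold. Suppose only that $\Theta_k^\pm$ is finite. Then the $\gamma_\delta$ are finite, and so are the $\lambda_\delta$, by induction in \eqref{eq:rec} starting from $\delta\ge\ep_0$. Hence $\lambda_\delta/|\ln\delta|$ still converges to the stated limit. The conclusion of the theorem for $C_k^\pm$ therefore holds if and only if $\beta_\delta(1)=o(|\ln\delta|)$. A criterion of this kind, phrased as uniform integrability, is given in \cite{BZ13}.
\end{rem}

\subsection{The limit of the recursion}

The following statement does not involve curvature.

\begin{prop}\label{prop:recursion}
Let $K\supset F$ be compact with $S_jK\subset K$ for all $j$. Let $\lambda_\delta$ and $\gamma_\delta$, $\delta>0$, be finite positive measures on $K\times\Sph$ which increase as $\delta$ decreases, vanish for large $\delta$, and satisfy \eqref{eq:rec}. Put
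\[
\gamma:=\sup_{\delta>0}\gamma_\delta,\qquad \sigma(R):=\frac1\eta\int_G\gamma(K\times\phi R)\,d\Hm_G(\phi).
\]
Then $\lambda_\delta(1)/|\ln\delta|\to\sigma(\Sph)\in[0,\infty]$ as $\delta\to0$. If this limit is finite, then $\lambda_\delta/|\ln\delta|\to\mu_F\otimes\sigma$ weakly.
\end{prop}

\begin{proof}
\emph{Step 1: invariant test functions.} Let $g\ge0$ be continuous and $G$-invariant on $\Sph$. Put $V(s):=\lambda_s(1\otimes g)$ and $v(s):=\gamma_s(1\otimes g)$. Then \eqref{eq:rec} reads
\[
v(s)=\sum_jr_j^D\big(V(s)-V(s/r_j)\big).
\]
Integration against $ds/s$ telescopes:
\[
I(\delta):=\int_\delta^\infty v(s)\,\frac{ds}s=\sum_jr_j^D\int_\delta^{\delta/r_j}V(s)\,\frac{ds}s .
\]
As $V$ is nonincreasing, $I(\delta)\le\eta V(\delta)\le I(r_{\min}\delta)$, where $r_{\min}=\min_jr_j$. As $v(s)$ increases to $\gamma(1\otimes g)$ when $s\downarrow0$, the quotient $I(\delta)/|\ln\delta|$ tends to the same value. Hence
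\begin{equation}\label{eq:inv}
\lim_{\delta\to0}\frac{\lambda_\delta(1\otimes g)}{|\ln\delta|}=\frac{\gamma(1\otimes g)}\eta=\sigma(g).
\end{equation}
The case $g=1$ is the first assertion. From now on let $\gamma$ be finite. By weak compactness it suffices to show that every limit point $\kappa$ of $\lambda_\delta/|\ln\delta|$ equals $\mu_F\otimes\sigma$.

\emph{Step 2: $\kappa$ is self-similar.} For continuous $h\ge0$, \eqref{eq:rec} and monotonicity give $\lambda_\delta(h)\le\gamma(h)+\sum_jr_j^D\lambda_\delta(h\circ\hS_j)$. Divide by $|\ln\delta|$ and pass to the limit. We get $\kappa\le\sum_jr_j^D\,\kappa\circ\hS_j^{-1}$. Both sides have the same mass, so
\begin{equation}\label{eq:fixed}
\kappa=\sum_jr_j^D\,\kappa\circ\hS_j^{-1}.
\end{equation}

\emph{Step 3: the marginal on the sphere.} Let $g\ge0$ be any continuous function on $\Sph$. The function $U(\phi):=\kappa(1\otimes(g\circ\phi))$ is continuous on $G$, and $U(\phi)=\sum_jr_j^DU(\phi\varphi_j)$ by \eqref{eq:fixed}. If $U$ attains its maximum at $\phi_0$, it therefore does so at all $\phi_0\varphi_w$. These points are dense, so $U$ is constant. Apply \eqref{eq:inv} to the invariant function $\bar g:=\int_Gg\circ\phi\,d\Hm_G(\phi)$. Since $\sigma$ is $G$-invariant, we obtain
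\begin{equation}\label{eq:marginal}
\kappa(1\otimes(g\circ\phi))=\kappa(1\otimes\bar g)=\sigma(\bar g)=\sigma(g)\qquad\text{for all }\phi\in G.
\end{equation}

\emph{Step 4: the product structure.} Let $f$ be continuous on $K$, and fix $x_0\in F$. As $m\to\infty$, the oscillation of $f$ on $S_wK$ tends to zero uniformly over the words $w$ of length $m$. Iterating \eqref{eq:fixed}, and then using \eqref{eq:marginal} and \eqref{eq:mu}, we find
\begin{align*}
\kappa(f\otimes g)&=\sum_{|w|=m}r_w^D\,\kappa\big((f\circ S_w)\otimes(g\circ\varphi_w)\big)\\
&=\sum_{|w|=m}r_w^D\,f(S_wx_0)\,\sigma(g)+o(1)=\mu_F(f)\,\sigma(g)+o(1).
\end{align*}
Thus $\kappa=\mu_F\otimes\sigma$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Complement: the fibre measure as a local limit}\label{sec:local}

The other result of \cite{BZ13} recovers $\Theta_k$ at almost every point, for an arbitrary net. Our proof of it is a condensed version of the one in \cite{RZ12,BZ13}, with a recurrence argument in place of the integrability of $\ln\tau$.

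\begin{thm}
(Fibre measure, \cite{BZ13}) Let $A$ be any covariant neighborhood net, suppose Assumption \ref{ass}, and let $R\subset\Sph$ be a Borel set for which \eqref{eq:theta} converges absolutely. Then for $\mu_F\otimes\Hm_G$-almost all $(x,\phi)$,
\[
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^{\tau(x)}\ep^{-k}C_k\big(F(\ep),A(x,\ep)\times\phi R\big)\de=\Theta_k(R).
\]
For $C_k^\pm$ and $C_k^{\var}$ the corresponding statement holds in $[0,\infty]$ without the convergence hypothesis. For $k\in\{d-1,d\}$ that hypothesis is always satisfied.
\end{thm}

\begin{proof}
Let $\nu$ be the Bernoulli measure with weights $r_j^D$ on $W=\{1,\dots,N\}^{\mathbb N}$. Let $\theta$ be the shift and $\pi:W\to F$ the coding map, so that $\mu_F=\nu\circ\pi^{-1}$. Write $w|m$ for the first $m$ letters of $w\in W$.

The map $T(w,\phi):=(\theta w,\varphi_{w_1}^{-1}\phi)$ preserves $\nu\otimes\Hm_G$. It is ergodic \cite[Proposition 5.1]{Gra95}, for the following reason. Let $Y$ be bounded and invariant, and put $y(\phi):=\int Y(w,\phi)\,d\nu(w)$. The conditional expectation of $Y$ given $w|m$ and $\phi$ is $y(\varphi_{w|m}^{-1}\phi)$. In particular $y=\sum_jr_j^Dy(\varphi_j^{-1}\,\cdot)$. By strict convexity of the norm of $L^2(G)$, all these translates equal $y$, so $y$ is constant. By martingale convergence, so is $Y$.

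Let $q(x,\phi,\ep)\ge0$ be the positive or the negative part of $\ep^{-k}C_k(F(\ep),A(x,\ep)\times\phi R)$, or the same expression formed with a variation measure. It suffices to prove the limit formula for $q$. By \eqref{eq:scaling},
\[
q(S_jx,\phi,r_j\ep)=q(x,\varphi_j^{-1}\phi,\ep)\qquad\text{for almost all }\ep<\tau(x).
\]
With $x=\pi w$, put
\[
Q(w,\phi):=\int_{\tau_1(x)}^{\tau(x)}q(x,\phi,\ep)\de,\qquad t_m:=r_{w|m}\,\tau(\pi\theta^mw).
\]
The $t_m$ are nonincreasing by \eqref{eq:tau}, and almost surely positive. Induction on $m$ and Birkhoff's theorem for nonnegative functions give, almost everywhere,
\[
\frac1m\int_{t_m}^{\tau(x)}q(x,\phi,\ep)\de=\frac1m\sum_{i=0}^{m-1}Q(T^i(w,\phi))\longrightarrow\int Q\,d(\nu\otimes\Hm_G).
\]
The same computation with $q=1$ shows that $|\ln t_m|/m$ converges in $[0,\infty]$. The limit is $\eta$. Indeed, $|\ln r_{w|m}|/m\to\eta$ by the law of large numbers, and $\ln\tau(\pi\theta^mw)$ has a bounded subsequence by Poincar\'e recurrence. For $t_{m+1}\le\delta<t_m$ we thus have $|\ln\delta|\sim m\eta$, and the formula follows by monotonicity of the integral in $\delta$. If $k\ge d-1$, the limit is finite by \eqref{eq:top}.
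\end{proof}

\section{Example}

Proposition \ref{prop:recursion} applies to any decomposition that satisfies \eqref{eq:rec}, and a suitable one may give the limit explicitly. We illustrate this for $k=1$ and the Sierpinski gasket $F$, cutting along the holes as in \cite{Win15}. Here $J$ is an equilateral triangle of side $1$, the group $G$ is trivial, $D=\ln3/\ln2$ and $\eta=\ln2$.

Let $\Gamma$ be the open middle triangle, whose inradius is $t=1/(4\sqrt3)$. Let $\lambda_\delta$ and $\gamma_\delta$ be the restrictions of $\int_\delta^\infty\ep^{D-1}C_1(F(\ep),\cdot)\,d\ep/\ep$ to $J\times S^1$ and $\Gamma\times S^1$. The set $J\setminus F$ is the disjoint union of $\Gamma$ and the sets $S_j(J\setminus F)$, and all of these have their boundaries in $F$. Therefore \eqref{eq:rec} holds.

For $\ep<t$, the part of $\partial F(\ep)$ in $\Gamma$ is a triangle of side $\frac12(1-\ep/t)$. The normals of $F(\ep)$ along it are the outer normals $n_1,n_2,n_3$ of $J$. Each of them receives the $\gamma$-mass
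\[
\frac14\int_0^t\ep^{D-2}\Big(1-\frac\ep t\Big)\,d\ep=\frac{t^{D-1}}{4D(D-1)} .
\]
The part of $\partial F(\ep)$ outside $J$ has length $3+2\pi\ep$. Its contribution to the integral over $(\delta,\ep_0)$ stays bounded, because $D>1$. So the limit in Theorem \ref{thm:main} equals
\[
\frac{(4\sqrt3)^{1-D}}{4D(D-1)\ln2}\;\mu_F\otimes(\delta_{n_1}+\delta_{n_2}+\delta_{n_3}),
\]
where $\delta_n$ is the unit mass at $n$. This agrees with the three equal atoms described in \cite{BZ13}.

\end{document}
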